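\documentclass[a4paper,10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,geometry}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\p}{\partial}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Var}{Var}

\title{On the Sharp Energy Scaling Law of the Singularly Perturbed Tartar Square}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In this article we determine the minimal energy of the singularly perturbed Tartar square up to multiplicative constants. It is of the order
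\[
|\log\epsilon|^{1/2}\exp\big(-2\sqrt{\log 2\,|\log\epsilon|}\big).
\]
The best previous bounds did not identify the constant in the exponent. We prove the corresponding law for every $T_4$-configuration of diagonal matrices and for elastic energies of any growth $1<p<\infty$, uniformly in the boundary datum. For $p=1$ we identify the exponential rate and show that the prefactor is smaller. The lower bound is ansatz free. It follows the phase indicator along the heat flow and uses a Bellman function that detects the exact volume fraction left over by one lamination.
\end{abstract}
\maketitle

\section{Introduction}

In this article we ask how fast the minimal energy of the Tartar square tends to zero with the weight $\epsilon$ of the surface energy. The Tartar square is the standard example of a set of wells that supports microstructure only through laminates of infinite order. R\"uland and Tribuzio \cite{RT22} proved that the decay is slower than every power of $\epsilon$, and Machill \cite{Ma26} showed that the logarithm of the energy is comparable to $-|\log\epsilon|^{1/2}$. We give upper and lower bounds for the energy itself whose ratio is bounded.

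\subsection{Tartar squares and their hulls}
We identify the matrix $\mathrm{diag}(a,b)$ with the point $(a,b)\in\R^2$. The square $\Sigma:=[-1,1]^2$ has the corners
\[
P_1=(-1,-1),\quad P_2=(-1,1),\quad P_3=(1,1),\quad P_4=(1,-1).
\]
Given $\ell_1,\dots,\ell_4>0$, let $\K:=\{A_1,A_2,A_3,A_4\}$, where
\[
A_1=(-1,-1-\ell_1),\quad A_2=(-1-\ell_2,1),\quad A_3=(1,1+\ell_3),\quad A_4=(1+\ell_4,-1).
\]
No two wells are rank-one connected. However, with indices taken modulo $4$,
\begin{equation}\label{eq:cycle}
P_i=(1-\lambda_i)A_i+\lambda_iP_{i+1},\qquad \lambda_i:=\frac{\ell_i}{2+\ell_i},
\end{equation}
and $A_i-P_{i+1}$ has rank one. These splittings can be repeated indefinitely. After $j$ of them, the volume fraction outside the wells is comparable to $\Lambda^j$, where
\[
\Lambda:=(\lambda_1\lambda_2\lambda_3\lambda_4)^{1/4}\in(0,1).
\]
The quasiconvex hull is known to be
\[
\K^{qc}=\Sigma\cup\bigcup_{i=1}^4[A_i,P_i],
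\]
see \cite{T93,M99a,M99b}. The \emph{standard} Tartar square, studied in \cite{RT22,Ma26}, has $\ell_i=2$ for all $i$, and hence $\Lambda=\frac12$. Any $T_4$-configuration of diagonal $2\times2$ matrices can be brought into the above form by translating, scaling and reflecting the two entries. This changes the energies below by bounded factors only.

\subsection{The singularly perturbed problem and its sharp scaling law}
Let $\Omega:=(0,1)^2$ and $1\le p<\infty$. For a deformation $u$ and a phase indicator $\chi\in BV(\Omega;\K)$ we set
\[
E_{el}(u,\chi):=\int_\Omega|\nabla u-\chi|^p\,dx,\qquad
E_{surf}(\chi):=\sum_{i=1}^4\|\nabla\one_{\{\chi=A_i\}}\|_{TV(\Omega)}.
\]
We denote by $E^{\rm aff}_\epsilon(F)$ the infimum of $E_{el}(u,\chi)+\epsilon E_{surf}(\chi)$ over all such $\chi$ and all $u\in W^{1,1}(\Omega;\R^2)$ with $u(x)=Fx$ on $\p\Omega$. The quantity $E^{\rm per}_\epsilon(F)$ is defined in the same way, with $\Omega$ replaced by $\T^2=\R^2/\Z^2$ and with $\nabla u$ periodic of mean $F$. For $p=2$ these are the energies of \cite{RT22}.

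\begin{thm}\label{thm:main}
Let $1<p<\infty$ and
\[
r(\epsilon):=|\log\epsilon|^{1/2}\exp\Big(-\sqrt{2p\,|\log\Lambda|\,|\log\epsilon|}\Big).
\]
There is $C\geq1$, depending only on $\K$ and $p$, such that for all $F\in\K^{qc}$, all $\epsilon\in(0,\frac12]$ and $\square\in\{{\rm aff},{\rm per}\}$,
\[
C^{-1}\min\{d^p,\,d\,r(\epsilon)\}\le E^\square_\epsilon(F)\le C\min\{d^p,\,d\,r(\epsilon)\},\qquad d:=\dist(F,\K).
\]
In particular, for the standard Tartar square, $p=2$ and fixed $F\in\K^{qc}\setminus\K$, the energy $E_\epsilon^\square(F)$ lies between two positive constant multiples of
\[
|\log\epsilon|^{1/2}\exp\big(-2\sqrt{\log2\,|\log\epsilon|}\big).
\]
\end{thm}

The assumption $p>1$ cannot be dropped. At the endpoint the exponential rate persists, but the power $\frac12$ in the prefactor does not.

\begin{thm}\label{thm:one}
Let $p=1$ and $F\in\K^{qc}\setminus\K$. There is $C\ge1$, depending only on $\K$ and $F$, such that for all $\epsilon\in(0,\frac12]$ and $\square\in\{{\rm aff},{\rm per}\}$,
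\[
C^{-1}|\log\epsilon|^{-1/2}\le E^\square_\epsilon(F)\exp\Big(\sqrt{2|\log\Lambda|\,|\log\epsilon|}\Big)\le C|\log\epsilon|^{1/4}.
\]
\end{thm}

We do not determine the exact prefactor for $p=1$.

The form of $r(\epsilon)$ has a simple explanation. The $j$-th generation of a branched laminate occupies the volume $\Lambda^j$. If it refines the length scale by a factor $\theta_j$, it costs the elastic energy $\Lambda^j\theta_j^p$. With $m$ generations and $\theta_j=\Lambda^{(m-j)/p}$, each generation costs $\Lambda^m$, and the finest scale is roughly $\Lambda^{m^2/(2p)}$. This scale equals $\epsilon$ when $m$ equals
\begin{equation}\label{eq:meps}
m_\epsilon:=\sqrt{\frac{2p|\log\epsilon|}{|\log\Lambda|}},
\end{equation}
and $r(\epsilon)$ is a constant multiple of $m_\epsilon\Lambda^{m_\epsilon}$. Thus the prefactor counts the generations.

For the lower bound we measure the volume that is not yet resolved into wells at a given length scale. We show that, across a window of scales, this quantity retains at least the fraction $\Lambda$ of its value, up to errors controlled by the energy. Having exactly the factor $\Lambda$ gives the constant in the exponent. Averaging over the position of the windows gives the prefactor.

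\subsection{Relation to the literature}
Upper bounds of the form $\exp(-C|\log\epsilon|^{1/2})$ go back to Winter \cite{W97} and Chipot \cite{C99}. The first ansatz free lower bound, of the form $\exp(-C|\log\epsilon|^{1/2+\nu})$ for any $\nu>0$, was obtained in \cite{RT22} by a bootstrap in Fourier space. That method has since been applied to laminates of finite order \cite{RT23}, to a $T_3$-structure \cite{RRT22} and to other surface energies \cite{RTTZ25}.

The closest earlier work is \cite{Ma26}, which treats the standard square. Its Theorem~1.1 removes the loss $\nu$: for $p\geq2$ it gives the lower bound $c\exp(-C_{\rm low}|\log\epsilon|^{1/2})$, with $C_{\rm low}\le7.0339$ if $p=2$. Its Theorem~1.2 uses iterated branching to give, for $p\ge1$, an upper bound of the same form with any constant below $\sqrt{2p\log2}$. For $p=2$ this threshold is $1.665\ldots$. The constant in our exponent therefore already occurs there, as a limit of upper bounds. Our main contribution is the matching lower bound. The prefactor, the lower bounds for $p<2$ and the dependence on $F$ and $\K$ also go beyond \cite{Ma26}.

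Several of our tools are known. The building block of the upper bound is a variant of the branching construction of Kohn and M\"uller \cite{KM94}, which was iterated in \cite{RT23,Ma26}. Keeping track of the sizes of the pieces of a covering is familiar from quantitative convex integration \cite{RZZ18}. Products of positive parts, which we use to describe $\K^{qc}$, are classical in this context \cite{T93,S92}. Compensated compactness for separately convex functions was established with Haar expansions in \cite{M99b,LMM11}. The combination of Bellman functions with the heat flow comes from harmonic analysis \cite{NV04}, and the heat flow was recently used to prove quasiconvexity in \cite{BP26}.

\subsection{Outline of the article and notation}
Section \ref{sec:upper} contains the upper bounds. In Section \ref{sec:rigid} we construct the Bellman function and prove a rigidity estimate for pairs of almost independent random variables. In Section \ref{sec:lower} we apply this estimate along the heat flow and deduce the lower bounds.

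Unless stated otherwise, constants, including those in $\lesssim$ and $\sim$, depend only on $\K$ and $p$. We will use the following consequence of \eqref{eq:meps}. If $C_1\ge1$ and $m_1:=2p\log C_1/|\log\Lambda|$, then
\begin{equation}\label{eq:shift}
\epsilon\le C_1^{-m}\Lambda^{\frac{m^2}{2p}}\quad\text{for }0\le m\le m_\epsilon-m_1,
\qquad
C_1^{m}\Lambda^{\frac{m^2}{2p}}\le\epsilon\quad\text{for }m\ge m_\epsilon+m_1.
\end{equation}
Indeed, $m(m+m_1)\le m_\epsilon^2$ in the first case and $m(m-m_1)\geq m_\epsilon^2$ in the second. We may therefore lose a constant factor in the length scale in each generation.

\section{Upper Bound Constructions}\label{sec:upper}

In this section we prove the upper bounds of Theorems \ref{thm:main} and \ref{thm:one}. Given a competitor for $E_\epsilon^{\rm aff}(F)$, we may extend $u-Fx$ and $\chi$ periodically. The $L^1$ distance between the traces of a $BV$ function on opposite sides of $\Omega$ is at most its total variation in $\Omega$. Hence
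\begin{equation}\label{eq:peraff}
E^{\rm per}_\epsilon(F)\le3E^{\rm aff}_\epsilon(F).
\end{equation}
It thus suffices to prove the upper bounds for affine data and the lower bounds for periodic data.

\subsection{Tilings and a branched building block}
A \emph{tiling} of an open set is a countable family $\Q$ of disjoint open axis-parallel squares in that set which cover it up to a null set. We put
\[
\|\Q\|:=\sum_{Q\in\Q}|Q|^{3/4}.
\]
A Lipschitz map is \emph{adapted} to $\Q$ if it is affine on each square of $\Q$.

\begin{lem}\label{lem:tiling}
If $u$ is adapted to a tiling $\Q$ of $\Omega$ and $u(x)=Fx$ on $\p\Omega$, then
\[
E^{\rm aff}_\epsilon(F)\lesssim\int_\Omega\dist^p(\nabla u,\K)\,dx+\epsilon^{1/2}\|\Q\|.
\]
\end{lem}

\begin{proof}
On each square of side at least $\epsilon$, let $\chi$ be a well closest to $\nabla u$. Set $\chi=A_1$ elsewhere. The large squares have total perimeter at most $4\epsilon^{-1/2}\|\Q\|$. The other squares have total area at most $\epsilon^{1/2}\|\Q\|$, and on them $|\nabla u-\chi|\le\dist(\nabla u,\K)+C$.
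\end{proof}

Let $D$ be an open convex polygon and let $\Q_D$ be its tiling by maximal dyadic squares. For $x\in Q\in\Q_D$ we have $\dist(x,\p D)\le3|Q|^{1/2}$. By convexity, the points of $D$ within distance $\rho$ of $\p D$ have measure at most $\rho\Per(D)$. Therefore
\begin{equation}\label{eq:whitney}
\|\Q_D\|\lesssim\int_D\dist(x,\p D)^{-1/2}\,dx\le2\big(|D|\Per(D)\big)^{1/2}.
\end{equation}

\begin{lem}\label{lem:block}
Let $\lambda\in(0,1)$, $\theta\in(0,1]$ and $s\in[-1,1]$. There are a tiling $\Q$ of $\Omega$, an adapted function $w\in W^{1,\infty}_0(\Omega)$ and a union $S$ of squares of $\Q$ such that $\|\Q\|\le C\theta^{-1/2}$ with an absolute constant $C$, and
\[
\nabla w=(\one_S-\lambda)(1,s)+\omega e_2,\qquad |\omega|\le2\theta\one_S,\qquad |S|=\lambda,\qquad\int_S\omega\,dx=0.
\]
\end{lem}

\begin{proof}
\emph{Step 1: Branching.} For $\tau\in[0,1]$ put $c_\tau:=\frac12((1-\tau)\lambda+\tau)$ and
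\[
I_\tau:=\Z+\Big(\big(0,\tfrac\lambda2\big)\cup\big(c_\tau,c_\tau+\tfrac\lambda2\big)\Big),\qquad
z(y,\tau):=\int_0^y(\one_{I_\tau}(y')-\lambda)\,dy'.
\]
The function $z$ is $1$-periodic in $y$ and vanishes for $y\in\Z$. It satisfies $z(y,1)=\frac12z(2y,0)$ and $|\p_\tau z|\le\frac12\one_{I_\tau}$. Let $h_i:=2^{-i}/\lceil1/\theta\rceil$ for $i\geq0$, write $\rho:=\min\{x_2,1-x_2\}$, and define
\[
w_0(x):=h_i\,z\big(x_1/h_i,\,2-2^{i+2}\rho\big)\qquad\text{if }2^{-i-2}\le\rho\le2^{-i-1}.
\]
Then $w_0\in W_0^{1,\infty}(\Omega)$. Moreover, $\p_1w_0=\one_{S_0}-\lambda$ and $|\p_2w_0|\le2\theta\one_{S_0}$ for some set $S_0$. The two layers with index $i$ consist of $8/h_i$ convex polygons $D$ on which $w_0$ is affine. Each has area at most $2^{-i}h_i$ and perimeter at most $C2^{-i}$. Thus
\begin{equation}\label{eq:polygons}
\sum_D\big(|D|\Per(D)\big)^{1/2}\lesssim\sum_{i\ge0}2^{-i}h_i^{-1/2}\lesssim\theta^{-1/2}.
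\end{equation}

\emph{Step 2: Shearing.} Let $J(x):=(x_1+sx_2,x_2)$. By \eqref{eq:whitney}, the tiling of the parallelogram $J(\Omega)$ satisfies $\|\Q_{J(\Omega)}\|\lesssim1$. On each of its squares $x_0+h\Omega$ we place the function $hw_0((\cdot-x_0)/h)$. Let $w$ be the composition of the resulting function with $J$. Its gradient has the required form.

The quantity $(|D|\Per(D))^{1/2}$ is multiplied by $h^{3/2}$ under dilation by $h$, and it changes by a bounded factor under $J^{-1}$. So \eqref{eq:polygons} also holds for the polygons on which $w$ is affine. Tiling each of them and using \eqref{eq:whitney} gives $\Q$. The identities $|S|=\lambda$ and $\int_S\omega=0$ follow from $\int_\Omega\nabla w=0$.
\end{proof}

Let $u$ be adapted to a tiling $\Q$. To \emph{split} a square $Q=x_0+h\Omega$ of $\Q$ with amplitude $v\in\R^2$ means to add $hw((x-x_0)/h)\,v$ to $u$ on $Q$, and to replace $Q$ by the rescaled tiling of Lemma \ref{lem:block}. We also allow the same operation with the two coordinates exchanged. All amplitudes below are uniformly bounded. Splitting preserves the boundary values. Splitting any family of squares with the same $\theta$ multiplies $\|\Q\|$ by at most $C\theta^{-1/2}$.

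Suppose that the diagonal part of $\nabla u$ on $Q$ is $(1-\lambda)Z'+\lambda Z''$, where $Z''-Z'=c\,e_1\otimes e_1$. Splitting with $s=0$ and $v=ce_1$ turns the diagonal part into $Z''$ on the fraction $\lambda$ of $Q$, and into $Z'$ on the rest. The off-diagonal part changes by at most $2|c|\theta$. We call this, and its analogue for $e_2\otimes e_2$, a \emph{straight} splitting.

Both constructions start in the same way. Fix $\theta_*\in(0,1]$ and begin with $u(x)=Fx$. If $F\in\Sigma$, at most two rounds of straight splittings with $\theta=\theta_*$ move the diagonal part to the corners of $\Sigma$. If $F$ lies strictly between $A_i$ and $P_i$, one such splitting moves it to $\{A_i,P_i\}$, and $P_i$ receives the fraction $|F-A_i|/\ell_i\lesssim d$. In either case we obtain a map $u_0$, adapted to a tiling $\Q_0$, and a union of squares $\Omega_0$. The diagonal part of $\nabla u_0$ lies in $\{P_1,\dots,P_4\}$ on $\Omega_0$ and in $\K$ elsewhere. Writing $O_j$ for the off-diagonal part of $\nabla u_j$, we have
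\begin{equation}\label{eq:start}
|\Omega_0|\lesssim d,\qquad |O_0|\lesssim\theta_*,\qquad\|\Q_0\|\lesssim\theta_*^{-1}.
\end{equation}

\subsection{Iteration and choice of the length scales}

\begin{prop}\label{prop:upper}
The upper bound of Theorem \ref{thm:main} holds.
\end{prop}

\begin{proof}
The affine map with a constant phase gives $E_\epsilon^{\rm aff}(F)\le d^p$. It remains to prove $E_\epsilon^{\rm aff}(F)\lesssim d\,r(\epsilon)$. Let $m:=\lfloor m_\epsilon-m_1\rfloor$, with a constant $m_1$ chosen below. If $m<1$ or $d^{p-1}\le\Lambda^m$, then $d^p\lesssim d\,r(\epsilon)$ and we are done. Otherwise we set
\[
\theta_*:=\Lambda^{\frac m{p-1}},\qquad\theta_j:=\Lambda^{\frac{m-j}p}\quad(0\le j<m),
\]
and note that $\theta_*^p\le d\Lambda^m$.

Given $u_j$, $\Q_j$ and $\Omega_j$, apply the straight splitting \eqref{eq:cycle} with parameter $\theta_j$ to every square in $\Omega_j$. This defines $u_{j+1}$ and $\Q_{j+1}$. Let $\Omega_{j+1}$ be the union of the squares on which the diagonal part is still a corner of $\Sigma$. Then $|\Omega_j|\lesssim d\Lambda^j$ and
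\[
\dist(\nabla u_m,\K)\lesssim\one_{\Omega_m}+\theta_*+\sum_{j<m}\theta_j\one_{\Omega_j}.
\]
Since $(\theta_j)$ is geometric, the sum is pointwise comparable to its largest term. Hence
\[
\int_\Omega\dist^p(\nabla u_m,\K)\,dx\lesssim|\Omega_m|+\theta_*^p+\sum_{j<m}\theta_j^p|\Omega_j|\lesssim d\,m\Lambda^m.
\]
Furthermore, for a suitable $C_1=C_1(\K,p)\geq1$,
\[
\|\Q_m\|^2\le C^m\theta_*^{-2}\prod_{j<m}\theta_j^{-1}\le\theta_*^{2p}\,C_1^m\Lambda^{-\frac{m^2}{2p}}.
\]
We take $m_1$ as in \eqref{eq:shift}. Then $\epsilon^{1/2}\|\Q_m\|\le\theta_*^p\le d\Lambda^m$. Lemma \ref{lem:tiling} gives $E^{\rm aff}_\epsilon(F)\lesssim d\,m\Lambda^m\lesssim d\,r(\epsilon)$.
\end{proof}

\subsection{A cancellation in the case $p=1$}
For $p=1$ it costs nothing to concentrate the off-diagonal strain on a smaller set. By tilting the laminates we pass this strain from each generation to the next. The contributions of different generations are then orthogonal.

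\begin{prop}\label{prop:upperone}
The upper bound of Theorem \ref{thm:one} holds.
\end{prop}

\begin{proof}
We may assume that $\epsilon$ is small. Let $m:=\lfloor m_\epsilon-m_1\rfloor$, with $m_1$ chosen below, and put $\theta_*:=\Lambda^m$ and $\theta_j:=\Lambda^{m-j}$. Choose an integer $0\le n\le m$ with $\Lambda^n\sim\sqrt m\,\Lambda^m$. Every square will carry a \emph{label}, which is one of the matrices $A_i$ or $P_i$. Initially the label is the diagonal part of $\nabla u_0$.

\emph{Step 1: The iteration.} Let $0\le j<n$. A square of $\Omega_j$ on which $|O_j|>\min_i\ell_i$ is \emph{abandoned} and never changed again. Let $Q$ be any other square of $\Omega_j$, with label $P_i$. Up to exchanging coordinates, $P_i-A_i=\ell\,e_1\otimes e_1$ with $|\ell|=\ell_i$. Write $O_j=o_1e_1\otimes e_2+o_2e_2\otimes e_1$ on $Q$, and split $Q$ with
\[
\lambda=\lambda_i,\qquad\theta=\theta_j,\qquad s=o_1/\ell,\qquad v=\lambda_i^{-1}(\ell,o_2).
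\]
With $S$ and $\omega$ rescaled to $Q$, the gradient changes by
\[
\Big(\frac{\one_S}{\lambda_i}-1\Big)\begin{pmatrix}\ell&o_1\\o_2&o_1o_2/\ell\end{pmatrix}+\frac\omega{\lambda_i}\begin{pmatrix}0&\ell\\0&o_2\end{pmatrix}.
\]
The new squares receive the label $P_{i+1}$ in $S$ and the label $A_i$ outside $S$. Let $\Omega_{j+1}$ be the union of all these sets $S$. The formula shows the following.
\begin{itemize}
\item[(a)] On $Q\setminus S$ we have $O_{j+1}=0$.
\item[(b)] On $S$ the function $O_{j+1}-\lambda_i^{-1}O_j$ has mean zero and is bounded by $C\theta_j$.
\item[(c)] On $Q$ the difference between the diagonal part and the label changes by at most $C(|O_j|^2+\theta_j^2)$.
\end{itemize}

\emph{Step 2: The energy.} Fix a square $Q_0$ of $\Omega_0$ with label $P_i$. Put $\pi_j:=\lambda_i\cdots\lambda_{i+j-1}\sim\Lambda^j$ and $I_j:=\int_{Q_0\cap\Omega_j}|O_j|^2$. We have $|Q_0\cap\Omega_j|\le\pi_j|Q_0|$, so (b) yields
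\[
I_{j+1}\le\lambda_{i+j}^{-1}I_j+C\theta_j^2\pi_j|Q_0|,
\qquad\text{and thus}\qquad
\pi_{j+1}I_{j+1}\le\pi_jI_j+C\Lambda^{2m}|Q_0|.
\]
Using \eqref{eq:start} and summing over $Q_0$, we obtain $\int_{\Omega_j}|O_j|^2\lesssim m\Lambda^{2m-j}$ for $j\le n$.

On a square abandoned in step $j$ we have $1+|O_j|\lesssim|O_j|^2$. On $\Omega_n$ we use $1+|O_n|\lesssim1+|O_n|^2$. Together with (a) and (c), this gives
\[
\int_\Omega\dist(\nabla u_n,\K)\,dx\lesssim\theta_*+|\Omega_n|+\sum_{j\le n}\int_{\Omega_j}\big(|O_j|^2+\theta_j^2\big)\,dx
\lesssim\Lambda^n+m\Lambda^{2m-n}\lesssim\sqrt m\,\Lambda^m.
\]
As before, $\|\Q_n\|^2\le\Lambda^{2m}C_1^m\Lambda^{-m^2/2}$ for some $C_1=C_1(\K)\ge1$. With $m_1$ as in \eqref{eq:shift} we get $\epsilon^{1/2}\|\Q_n\|\le\Lambda^m$. Lemma \ref{lem:tiling} now gives $E_\epsilon^{\rm aff}(F)\lesssim\sqrt{m_\epsilon}\,\Lambda^{m_\epsilon}$, which is the claim.
\end{proof}

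\section{A Rigidity Estimate for Almost Independent Entries}\label{sec:rigid}

If $\nabla u$ is diagonal on a square, its first entry depends only on $x_1$ and its second only on $x_2$. The two entries are thus independent random variables. A product measure supported in $\K^{qc}$ is supported either in $\Sigma$ or in one of the segments $[A_i,P_{i+1}]$. It can therefore realise at most one step of the cycle \eqref{eq:cycle}. In this section we prove a stable form of this observation.

\subsection{Auxiliary results on the hull}
Let $B:=[-1-\ell_2,1+\ell_4]\times[-1-\ell_1,1+\ell_3]$, the smallest axis-parallel rectangle containing $\K$. Define
\[
\Psi(a,b):=(a-1)_+(b+1)_++(1-a)_+(b-1)_++(-1-a)_+(1-b)_++(a+1)_+(-1-b)_+.
\]
Each term is positive on an open quadrant whose vertex is a corner of $\Sigma$. The complement of these four quadrants in $B$ is $\K^{qc}$.

\begin{lem}\label{lem:hull}
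On $B$ we have $\dist^2(\cdot,\K^{qc})\le\Psi$. Moreover, let $w$ be Lipschitz on $B$ and nonnegative on $\K^{qc}$. Assume that $w$ is smooth, or that $w(P_i)>0$ for all $i$. Then $w\geq-C\Psi$ on $B$, with $C$ depending on $w$.
\end{lem}

\begin{proof}
The four quadrants are treated alike, so consider $z=P_4+(x,y)\in B$ with $x,y>0$. Here $\Psi(z)=xy$. Both $P_4+(x,0)$ and $P_4+(0,y)$ belong to $\K^{qc}$. Hence $\dist(z,\K^{qc})\le\min\{x,y\}$, which gives the first claim.

It also gives $w(z)\ge-C\min\{x,y\}$. This proves the second claim outside any fixed neighbourhood of $P_4$. If $w(P_4)>0$, then $w\geq0$ near $P_4$. If $w(P_4)=0$, then $w$ is smooth, and
\[
w(z)\ge w(P_4+(x,0))+w(P_4+(0,y))-\|\p_a\p_bw\|_{L^\infty(B)}\,xy\geq-Cxy.\qedhere
\]
\end{proof}

\subsection{The Bellman function}

\begin{prop}\label{prop:bellman}
There is a Lipschitz function $\Phi$ on $B$ with $\Phi\sim\dist(\cdot,\K)$ and the following property. Let $Z=(X,Y)$ and $Z'=(X',Y')$ be $B$-valued random vectors on the same probability space, with $X'$ and $Y'$ independent. Then
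\begin{equation}\label{eq:bellman}
\E\Phi(Z)\ge\Lambda\Phi(\E Z)-C\delta,
\end{equation}
where
\[
\delta:=\E|Z-Z'|^2+|\Cov(X,Y)|+\E\Psi(Z)+\Psi(\E Z).
\]
\end{prop}

\begin{proof}
\emph{Step 1: Two separately affine functions.} By the definition of $\Lambda$, there are $\gamma_1,\dots,\gamma_4>0$ with $\lambda_i\gamma_{i+1}=\Lambda\gamma_i$ for all $i$ modulo $4$. By \eqref{eq:cycle}, there is an affine function $\phi_i$ on the line through $A_i$, $P_i$ and $P_{i+1}$ with
\[
\phi_i(A_i)=0,\qquad\phi_i(P_i)=\Lambda\gamma_i,\qquad\phi_i(P_{i+1})=\gamma_{i+1}.
\]
We interpolate between opposite lines:
\[
f_0(a,b):=\tfrac{1-a}2\phi_1(-1,b)+\tfrac{1+a}2\phi_3(1,b),\qquad
g_0(a,b):=\tfrac{1+b}2\phi_2(a,1)+\tfrac{1-b}2\phi_4(a,-1).
\]
These functions are affine in each variable. At $P_i$ the pair $(f_0,g_0)$ equals $(\Lambda\gamma_i,\gamma_i)$ for odd $i$ and $(\gamma_i,\Lambda\gamma_i)$ for even $i$. In particular, $f_0,g_0\geq\gamma:=\Lambda\min_i\gamma_i$ on $\Sigma$. Put
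\[
\tilde f:=\Lambda^{-1}g_0-f_0,\qquad\tilde g:=\Lambda^{-1}f_0-g_0.
\]
The function $\tilde f$ vanishes at $P_2,P_4$ and is positive at $P_1,P_3$. For $\tilde g$ the roles of the corners are reversed. Both are therefore nonnegative on $\Sigma$.

\emph{Step 2: Correction on the segments $[A_i,P_i]$.} Let $\sigma\in(0,\frac12)$ be small; it will be fixed in Step 3. Choose a smooth $\zeta:\R\to[0,1]$ with $\zeta(t)=0$ for $|t|\le1-\sigma$ and $\zeta(t)=1$ for $|t|\ge1$. Define the smooth functions
\begin{align*}
\alpha(a)&:=\zeta(a)\tilde f(a,-\sgn a),& f(a,b)&:=f_0(a,b)+\alpha(a),\\
\beta(b)&:=\zeta(b)\tilde g(\sgn b,b),& g(a,b)&:=g_0(a,b)+\beta(b).
\end{align*}
The functions $\alpha$ and $\beta$ vanish at $\pm1$ and are nonnegative on $[-1,1]$. With $C$ independent of $\sigma$, we have
\begin{equation}\label{eq:close}
|f-f_0|+|g-g_0|\le C\big(\sigma+\dist(\cdot,\Sigma)\big).
\end{equation}
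We claim that, for small $\sigma$ and some $c>0$,
\begin{equation}\label{eq:fg}
f\ge\Lambda g,\qquad g\geq\Lambda f,\qquad\min\{f,g\}\ge2c\dist(\cdot,\K)\qquad\text{on }\K^{qc}.
\end{equation}
On $[A_i,P_i]$ the pair $(f,g)$ equals $(\phi_i,\Lambda^{-1}\phi_i)$ for odd $i$ and $(\Lambda^{-1}\phi_i,\phi_i)$ for even $i$. This gives \eqref{eq:fg} on these segments, and it shows that $f=g=0$ on $\K$.

On $\Sigma$ we have $f,g\geq\gamma$. Since $\tilde f(P_3)>\tilde f(P_4)$, the affine function $\tilde f(a,\cdot)$ is increasing for $a$ near $1$. Since $\tilde f(P_1)>\tilde f(P_2)$, it is decreasing for $a$ near $-1$. For small $\sigma$ it follows that $\alpha(a)\le\tilde f(a,b)$ on $\Sigma$. Hence $\Lambda f\le g_0\le g$ there. In the same way $\beta(b)\le\tilde g(a,b)$ and $\Lambda g\le f$ on $\Sigma$. This proves \eqref{eq:fg}.

Set $\Phi_0:=\max\{f,g\}$. We apply Lemma \ref{lem:hull} to $f-\Lambda g$, $g-\Lambda f$, $f-c\dist(\cdot,\K)$ and $g-c\dist(\cdot,\K)$. For some $C_\sigma>0$ this yields
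\begin{equation}\label{eq:fgB}
\min\{f,g\}\ge\Lambda\Phi_0-C_\sigma\Psi,\qquad\Phi_0\geq c\dist(\cdot,\K)-C_\sigma\Psi\qquad\text{on }B.
\end{equation}
We define $\Phi:=\Phi_0+C_\sigma\Psi$. This function is Lipschitz and vanishes on $\K$, so \eqref{eq:fgB} gives $\Phi\sim\dist(\cdot,\K)$.

Write $\bar Z:=\E Z$. Since $\Psi\geq0$ and $\Psi(\bar Z)\le\delta$, it suffices to prove \eqref{eq:bellman} for $\Phi_0$. Since $\Phi_0$ is bounded on $B$, we may assume that $\delta\le\sigma^2$. As $f_0$ and $g_0$ are linear combinations of $1,a,b,ab$, we have
\begin{equation}\label{eq:cov}
|\E f_0(Z)-f_0(\bar Z)|+|\E g_0(Z)-g_0(\bar Z)|\le C|\Cov(X,Y)|\le C\delta.
\end{equation}
We distinguish two cases according to the probabilities of the events
\begin{equation}\label{eq:events}
\{X'>1+\sigma\},\quad\{X'<-1-\sigma\},\quad\{Y'>1+\sigma\},\quad\{Y'<-1-\sigma\}.
\end{equation}

\emph{Step 3: All four events have probability at most $\sigma$.} In this step the constants do not depend on $\sigma$. We have $\E\dist(Z',\Sigma)\le C\sigma$ and $\E|Z-Z'|\le\sigma$. By convexity,
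\[
\dist(\bar Z,\Sigma)\le\E\dist(Z,\Sigma)\le C\sigma.
\]
Thus \eqref{eq:close} and \eqref{eq:cov} give, with a constant $C_0$,
\[
\E\Phi_0(Z)\geq\max\{\E f(Z),\E g(Z)\}\ge\Phi_0(\bar Z)-C_0\sigma-C\delta,
\qquad\Phi_0(\bar Z)\geq\gamma-C_0\sigma.
\]
We now fix $\sigma$ so small that Step 2 applies and $C_0\sigma\le(1-\Lambda)(\gamma-C_0\sigma)$. Then $\E\Phi_0(Z)\ge\Lambda\Phi_0(\bar Z)-C\delta$.

\emph{Step 4: One event has probability greater than $\sigma$.} Constants may now depend on the fixed number $\sigma$. Suppose first that $\mathbb P(Y'>1+\sigma)>\sigma$. Every point $(a,b)\in\K^{qc}$ satisfies $b\le1$ or $a=1$. On the event $\{Y'>1+\sigma\}$ we therefore have
\[
\dist(Z',\K^{qc})\ge\min\{\sigma,|X'-1|\}\gtrsim|X'-1|.
\]
By independence and Lemma \ref{lem:hull},
\[
\sigma\,\E(X'-1)^2\le\E\big[(X'-1)^2\one_{\{Y'>1+\sigma\}}\big]\lesssim\E\dist^2(Z',\K^{qc})\le2\E|Z-Z'|^2+2\E\Psi(Z).
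\]
Hence $\Var X\le\E(X-1)^2\lesssim\delta$. Taylor's formula gives $\E\alpha(X)\geq\alpha(\E X)-C\delta$. With \eqref{eq:cov} and \eqref{eq:fgB} we conclude that
\[
\E\Phi_0(Z)\ge\E f(Z)\ge f(\bar Z)-C\delta\geq\Lambda\Phi_0(\bar Z)-C\delta.
\]
For the event $\{Y'<-1-\sigma\}$ the same argument applies with $X'+1$ in place of $X'-1$. For the first two events in \eqref{eq:events} it gives $\Var Y\lesssim\delta$, and we use $g$ in place of $f$.
\end{proof}

\section{A Bootstrap Along the Heat Flow and the Proof of the Lower Bounds}\label{sec:lower}

Throughout this section we fix a competitor $(u,\chi)$ of finite energy for $E^{\rm per}_\epsilon(F)$. We write $\chi=(a,b)$, and we abbreviate $E_{el}=E_{el}(u,\chi)$ and $E_{surf}=E_{surf}(\chi)$. Spatial integrals and norms are taken over $\T^2$. With $R:=\nabla u-\chi$, the equality of mixed derivatives gives
\begin{equation}\label{eq:curl}
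\p_2a=\p_1R_{12}-\p_2R_{11},\qquad\p_1b=\p_2R_{21}-\p_1R_{22}
\end{equation}
in the sense of distributions.

\subsection{Preliminaries on the heat flow}
We write Fourier series as $\sum_{k\in2\pi\Z^2}\hat\chi(k)e^{ik\cdot x}$. All sums over $k$ below omit $k=0$. Let $H_t$ be convolution with the centred Gaussian of covariance $t\,\mathrm{Id}$, which has the symbol $e^{-t|k|^2/2}$. Then $\chi_t=(a_t,b_t):=H_t\chi$ takes values in $B$ and solves $\p_t\chi_t=\frac12\Delta\chi_t$. We measure the volume that is unresolved at the length scale $\sqrt t$ in two ways:
\[
U(t):=\int\Phi(\chi_t)\,dx,\qquad V(t):=\sum_k\big(1-e^{-t|k|^2}\big)|\hat\chi(k)|^2.
\]
The function $V$ is nondecreasing. By Plancherel's theorem,
\begin{equation}\label{eq:V}
V(t)=\int\big(H_t(|\chi|^2)-|\chi_t|^2\big)\,dx=\int\chi\cdot(\chi-\chi_{2t})\,dx=\int_0^t\|\nabla\chi_\tau\|_{L^2}^2\,d\tau.
\end{equation}

\begin{lem}\label{lem:V}
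Let $\bar\chi$ be the mean of $\chi$. For all $t>0$,
\[
U(t)\sim V(t)\sim\|\chi-\chi_{2t}\|_{L^1}\lesssim\sqrt t\,E_{surf},\qquad V(t)\le2V(1),\qquad\dist(\bar\chi,\K)\lesssim V(1).
\]
\end{lem}

\begin{proof}
Let $w_i:=H_t\one_{\{\chi=A_i\}}$, so that $\chi_t=\sum_iw_iA_i$. Each well is the unique maximiser on $\K$ of one of the four functions $\pm a$, $\pm b$. Hence $|\chi_t-A_i|\sim1-w_i$, and pointwise
\[
\dist(\chi_t,\K)\sim1-\max_iw_i\sim\tfrac12\sum_{i,j}w_iw_j|A_i-A_j|^2=H_t(|\chi|^2)-|\chi_t|^2.
\]
This proves $U\sim V$.

By \eqref{eq:V} and the translation estimate for $BV$ functions, $V(t)\lesssim\|\chi-\chi_{2t}\|_{L^1}\lesssim\sqrt t\,E_{surf}$. Conversely, let $\xi$ be a centred Gaussian vector of covariance $2t\,\mathrm{Id}$. Since $\chi$ takes values in the finite set $\K$,
\[
\|\chi-\chi_{2t}\|_{L^1}\le\E\|\chi-\chi(\cdot+\xi)\|_{L^1}\lesssim\E\|\chi-\chi(\cdot+\xi)\|_{L^2}^2=2V(t).
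\]
The bound $V(t)\le2V(1)$ holds because $|k|\geq2\pi$. The last claim follows by letting $t\to\infty$ in $U(t)\lesssim V(1)$.
\end{proof}

\subsection{One step of the bootstrap}
For $0<s<t$ we introduce the error terms
\begin{align*}
\kappa(t)&:=\int_0^t\int|\nabla a_\tau\cdot\nabla b_\tau|\,dx\,d\tau,\\
\eta(s,t)&:=\sum_ke^{-s|k|^2}\Big(\big(1-e^{-tk_2^2}\big)|\hat a(k)|^2+\big(1-e^{-tk_1^2}\big)|\hat b(k)|^2\Big).
\end{align*}
Note that $\kappa$ is nondecreasing, that $\kappa\le V$, and that $\eta$ is nonincreasing in $s$.

\begin{prop}\label{prop:step}
For all $0<s<t$ we have
\[
U(s)\geq\Lambda U(t)-C\big(\kappa(t)+\eta(s,t)\big).
\]
\end{prop}

\begin{proof}
Let $\xi=(\xi_1,\xi_2)$ be a centred Gaussian vector of covariance $(t-s)\,\mathrm{Id}$. For $x\in\T^2$ put
\[
Z=(X,Y):=\chi_s(x+\xi),\qquad X':=\E[X\,|\,\xi_1],\qquad Y':=\E[Y\,|\,\xi_2].
\]
Then $\E Z=\chi_t(x)$, and $X'$ and $Y'$ are independent. Moreover $Z'=(X',Y')\in B$, because $B$ is a rectangle. We integrate \eqref{eq:bellman} in $x$. Since $\int\E\Phi(Z)\,dx=U(s)$, it remains to bound the integrals of the terms in $\delta$.

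First, $\E(X-X')^2=\E X^2-\E X'^2$. By Plancherel's theorem its integral equals
\[
\sum_ke^{-s|k|^2}\big(1-e^{-(t-s)k_2^2}\big)|\hat a(k)|^2.
\]
The analogous identity holds for $Y$. Hence $\int\E|Z-Z'|^2\,dx\le\eta(s,t)$.

Second, $\frac d{d\tau}H_{t-\tau}(a_\tau b_\tau)=-H_{t-\tau}(\nabla a_\tau\cdot\nabla b_\tau)$. Therefore
\[
\Cov(X,Y)=\big(H_{t-s}(a_sb_s)-a_tb_t\big)(x)=\int_s^tH_{t-\tau}(\nabla a_\tau\cdot\nabla b_\tau)(x)\,d\tau,
\]
and $\int|\Cov(X,Y)|\,dx\le\kappa(t)$.

Third, let $\varphi,\psi:\R\to[0,\infty)$ be smooth, convex and $1$-Lipschitz. Integration by parts gives
\begin{align*}
\frac d{d\tau}\int\varphi(a_\tau)\psi(b_\tau)\,dx
&=-\frac12\int\big(\varphi''\psi|\nabla a_\tau|^2+2\varphi'\psi'\nabla a_\tau\cdot\nabla b_\tau+\varphi\psi''|\nabla b_\tau|^2\big)\,dx\\
&\le\int|\nabla a_\tau\cdot\nabla b_\tau|\,dx.
\end{align*}
Each term of $\Psi$ is a uniform limit on $B$ of such products, and $\Psi(\chi)=0$. Thus $\int\Psi(\chi_\tau)\,dx\le4\kappa(\tau)$ for every $\tau>0$. Taking $\tau=s$ and $\tau=t$ bounds the integrals of $\E\Psi(Z)$ and $\Psi(\E Z)$ by $4\kappa(t)$.
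\end{proof}

\subsection{Control of the errors by the elastic energy}
For $p>1$ we bound both errors by the quantity
\[
N(t):=\sum_k\big(1-e^{-t|k|^2}\big)\Big(\frac{|k_2|}{|k|}|\hat a(k)|^2+\frac{|k_1|}{|k|}|\hat b(k)|^2\Big).
\]
The estimate for $\eta$ is integrated over all scales. This will be the source of the prefactor in Theorem \ref{thm:main}.

\begin{lem}\label{lem:errors}
Let $1<p<\infty$. There is $G\in L^p(\T^2;\R^2)$ with $\|G\|_{L^p}^p\lesssim E_{el}$ such that, for all $T,\mu>0$ and $\theta\in(0,1)$,
\begin{align}
\kappa(T)&\le\sqrt{V(T)N(T)},\label{eq:kappa}\\
\int_0^T\eta(\theta^2t,t)\,\frac{dt}t&\le\frac2\theta N(T),\label{eq:eta}\\
N(T)&\lesssim\mu V(T)+\int_{\{|G|>\mu\}}|G|\,dx.\label{eq:N}
\end{align}
\end{lem}

\begin{proof}
We have the pointwise bound
\begin{equation}\label{eq:cross}
|\nabla a_\tau\cdot\nabla b_\tau|\le|\nabla\chi_\tau|\big(|\p_2a_\tau|^2+|\p_1b_\tau|^2\big)^{1/2}.
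\end{equation}
Since $k_i^2/|k|^2\le|k_i|/|k|$, Plancherel's theorem gives
\[
\int_0^T\big(\|\p_2a_\tau\|_{L^2}^2+\|\p_1b_\tau\|_{L^2}^2\big)\,d\tau\le N(T).
\]
Now \eqref{eq:kappa} follows from \eqref{eq:V} and the Cauchy--Schwarz inequality.

For \eqref{eq:eta}, fix $k\ne0$ and $i\in\{1,2\}$. We use Frullani's integral and the inequalities $1-e^{-y}\le y$ and $\log(1+y^2)\le y$ for $y\geq0$. They give
\[
\int_0^Te^{-\theta^2t|k|^2}\big(1-e^{-tk_i^2}\big)\frac{dt}t
\le\min\Big\{\log\Big(1+\frac{k_i^2}{\theta^2|k|^2}\Big),\,Tk_i^2\Big\}
\le\frac{|k_i|}{\theta|k|}\min\{1,T|k|^2\}.
\]
As $\min\{1,y\}\le2(1-e^{-y})$, summation over $k$ yields \eqref{eq:eta}.

Finally, let $G$ be the function of mean zero with $\hat G(k):=|k|^{-1}\big(|k_2|\hat a(k),|k_1|\hat b(k)\big)$. By \eqref{eq:curl},
\[
\hat G_1=\sgn(k_2)\Big(\frac{k_1}{|k|}\hat R_{12}-\frac{k_2}{|k|}\hat R_{11}\Big),\qquad
\hat G_2=\sgn(k_1)\Big(\frac{k_2}{|k|}\hat R_{21}-\frac{k_1}{|k|}\hat R_{22}\Big).
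\]
The multipliers $\sgn(k_i)$ and $k_i/|k|$ are bounded on $L^p(\T^2)$ for $1<p<\infty$, being constant multiples of the periodic Hilbert and Riesz transforms \cite[Chapters 4 and 5]{G14}. Hence $\|G\|_{L^p}^p\lesssim E_{el}$. Moreover,
\[
N(T)=\int G\cdot(\chi-\chi_{2T})\,dx.
\]
On $\{|G|\le\mu\}$ we use $\|\chi-\chi_{2T}\|_{L^1}\lesssim V(T)$. On the complement we use $|\chi-\chi_{2T}|\lesssim1$. This gives \eqref{eq:N}.
\end{proof}

\subsection{The bootstrap with averaged scales}

\begin{prop}\label{prop:boot}
Let $1<p<\infty$. There are constants $m_0,C_1\geq1$ such that, for all integers $m\geq m_0$,
\[
m\Lambda^mV(1)\lesssim E_{el}+C_1^m\Lambda^{\frac{m^2}{2p}}E_{surf}.
\]
\end{prop}

\begin{proof}
Let $M\geq1$ be a constant that will be fixed in Step 3. Until then, all constants except $m_0$ are independent of $M$. Choose $m_0\geq4$ such that $2p\log(Mm)\le|\log\Lambda|\sqrt m$ for all $m\ge m_0$.

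\emph{Step 1: The scales.} Put $n:=m-\lceil\sqrt m\rceil$. For $0\le j\le n$ define
\[
\mu_j:=\Lambda^{\frac{m-j}p},\qquad\theta_j:=\frac{Mm}{m-j}\,\mu_j.
\]
Since $m-j\geq\sqrt m$, the choice of $m_0$ gives $Mm\le\mu_j^{-1/2}$. Hence $\theta_j\le\mu_j^{1/2}<1$, and
\begin{equation}\label{eq:theta}
Mm\le\frac1{Mm\mu_j},\qquad\theta_j|\log\theta_j|\ge\frac{|\log\Lambda|}{2p}\,Mm\mu_j.
\end{equation}
Define $T_0>T_1>\dots>T_{n+1}$ by $T_1:=1$ and $T_{j+1}=\theta_j^2T_j$. For $0\le j\le n$ and $y\in[0,1]$ set
\[
t_j(y):=\theta_j^{2y}T_j\in[T_{j+1},T_j],\qquad U_j:=\int_0^1U(t_j(y))\,dy,
\]
and let $W:=\max_{0\le j\le n}\Lambda^{-j}U_j$. By Lemma \ref{lem:V} and the monotonicity of $V$, we have $V(T_{j+1})\lesssim U_j\lesssim V(T_j)$ and $V(T_0)\le2V(T_1)$. Therefore
\begin{equation}\label{eq:W}
V(T_j)\lesssim\Lambda^jW\qquad\text{for }0\le j\le n.
\end{equation}

\emph{Step 2: The averaged recursion.} Let $0\le j<n$. Since $\theta_j\le\theta_{j+1}<1$, we have
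\[
\theta_j^2t_j(y)\le t_{j+1}(y)<t_j(y).
\]
We apply Proposition \ref{prop:step} with $s=t_{j+1}(y)$ and $t=t_j(y)$, and integrate in $y$. By the monotonicity of $\kappa$ and $\eta$,
\[
\Lambda U_j-U_{j+1}\lesssim\kappa(T_j)+\frac1{2|\log\theta_j|}\int_{T_{j+1}}^{T_j}\eta(\theta_j^2t,t)\,\frac{dt}t.
\]
We insert \eqref{eq:kappa} and \eqref{eq:eta}, and use $\sqrt{VN}\le V/(Mm)+MmN$. Then \eqref{eq:theta} and \eqref{eq:N} with $\mu=\mu_j$ give
\[
\Lambda U_j-U_{j+1}\lesssim\frac1{Mm}\Big(V(T_j)+\frac{N(T_j)}{\mu_j}\Big)
\lesssim\frac1{Mm}\Big(V(T_j)+\frac1{\mu_j}\int_{\{|G|>\mu_j\}}|G|\,dx\Big).
\]
We multiply by $\Lambda^{-j-1}$. By \eqref{eq:W} and the identity $\Lambda^{-j}=\Lambda^{-m}\mu_j^p$,
\begin{equation}\label{eq:recursion}
\Lambda^{-j}U_j-\Lambda^{-j-1}U_{j+1}\le\frac C{Mm}\Big(W+\Lambda^{-m}\mu_j^{p-1}\int_{\{|G|>\mu_j\}}|G|\,dx\Big).
\end{equation}

\emph{Step 3: Summation.} Since $(\mu_j)$ is geometric and $p>1$,
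\[
\sum_j\mu_j^{p-1}\int_{\{|G|>\mu_j\}}|G|\,dx=\int|G|\sum_{j:\,\mu_j<|G|}\mu_j^{p-1}\,dx\lesssim\int|G|^p\,dx\lesssim E_{el}.
\]
We sum \eqref{eq:recursion} from an index at which the maximum $W$ is attained up to $n-1$. There are at most $m$ terms, so
\[
W-\Lambda^{-n}U_n\le\frac CM\,W+\frac{C}{Mm\Lambda^m}E_{el}.
\]
We now fix $M$ so that $C/M\le\frac12$, and absorb the first term on the right. We have $V(1)\lesssim W$ by \eqref{eq:W}, and $U_n\lesssim\sqrt{T_n}\,E_{surf}$ by Lemma \ref{lem:V}. Since $m\Lambda^{m-n}\le m\Lambda^{\sqrt m}\lesssim1$, we arrive at
\[
m\Lambda^mV(1)\lesssim E_{el}+\sqrt{T_n}\,E_{surf}.
\]
It remains to estimate $T_n$. The integers $i$ with $\lceil\sqrt m\rceil<i<m$ have sum at least $\frac{m^2}2-4m$. Thus
\[
\sqrt{T_n}=\prod_{j=1}^{n-1}\theta_j=\prod_{\lceil\sqrt m\rceil<i<m}\frac{Mm}i\,\Lambda^{\frac ip}
\le M^m\frac{m^m}{m!}\,\Lambda^{\frac{m^2}{2p}-\frac{4m}p}\le C_1^m\Lambda^{\frac{m^2}{2p}},
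\]
where $C_1:=eM\Lambda^{-4/p}$.
\end{proof}

\subsection{Proofs of Theorems \ref{thm:main} and \ref{thm:one}}
In view of \eqref{eq:peraff} and Propositions \ref{prop:upper} and \ref{prop:upperone}, only the periodic lower bounds remain. Jensen's inequality gives $|\bar\chi-F|^p\le E_{el}$. If $E_{el}\geq(d/2)^p$, the lower bounds of both theorems are immediate. Otherwise $\dist(\bar\chi,\K)\ge d/2$. By Lemma \ref{lem:V} we may therefore assume that
\begin{equation}\label{eq:Vd}
V(1)\gtrsim d.
\end{equation}

\begin{proof}[Proof of the lower bound in Theorem \ref{thm:main}]
Take $m_0$ and $C_1$ from Proposition \ref{prop:boot}, and let $m_1$ be as in \eqref{eq:shift}. Put $m:=\lceil m_\epsilon+m_0+m_1\rceil$. Then $C_1^m\Lambda^{m^2/(2p)}\le\epsilon$. Proposition \ref{prop:boot} and \eqref{eq:Vd} yield
\[
E_{el}+\epsilon E_{surf}\gtrsim d\,m\Lambda^m\gtrsim d\,m_\epsilon\Lambda^{m_\epsilon}\sim d\,r(\epsilon).\qedhere
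\]
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem \ref{thm:one}]
Let $p=1$. By \eqref{eq:curl} and the $L^1$ bound on the gradient of the Gaussian,
\[
\|\p_2a_\tau\|_{L^1}+\|\p_1b_\tau\|_{L^1}\lesssim\tau^{-1/2}E_{el},\qquad\|\nabla\chi_\tau\|_{L^\infty}\lesssim\tau^{-1/2}.
\]
Let $0<s<t$. With \eqref{eq:cross} and $\kappa(s)\le V(s)$ we obtain
\[
\kappa(t)\lesssim V(s)+E_{el}\log(t/s).
\]
Next, let $H^{(i)}_t$ denote Gaussian convolution of variance $t$ in the variable $x_i$ alone. Then
\begin{align*}
\eta(s,t)&=\int a_s\big(a_s-H^{(2)}_{2t}a_s\big)+b_s\big(b_s-H^{(1)}_{2t}b_s\big)\,dx\\
&\lesssim\sqrt t\,\big(\|\p_2a_s\|_{L^1}+\|\p_1b_s\|_{L^1}\big)\lesssim\sqrt{t/s}\,E_{el}.
\end{align*}
Put $m:=\lceil m_\epsilon\rceil$, $T_0:=1$ and $T_{j+1}:=\Lambda^{2(m-j)}T_j$ for $0\le j<m$. Then $\sqrt{T_m}\le\Lambda^{m^2/2}\le\epsilon$, and $\log(T_j/T_m)\lesssim(m-j)^2\lesssim\Lambda^{j-m}$. We use the bound on $\kappa$ with $s=T_m$ and the bound on $\eta$ with $s=T_{j+1}$. Proposition \ref{prop:step} gives
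\[
\Lambda U(T_j)-U(T_{j+1})\lesssim V(T_m)+\Lambda^{j-m}E_{el}.
\]
We multiply by $\Lambda^{m-j-1}$ and sum over $0\le j<m$. By Lemma \ref{lem:V} and \eqref{eq:Vd},
\[
d\Lambda^m\lesssim\Lambda^mU(1)\lesssim V(T_m)+mE_{el}\lesssim m\,(E_{el}+\epsilon E_{surf}).
\]
Since $m\sim|\log\epsilon|^{1/2}$ and $\Lambda^m\sim\exp(-\sqrt{2|\log\Lambda||\log\epsilon|})$, this is the claim.
\end{proof}

\end{document}
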